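# The exact minimax rate for the density of the small jumps of a Lévy process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duval, Jalal and Mariucci estimated the density of the small jumps of a Lévy process under Orey's condition of index $\alpha$. They obtained the rate $n^{-1}(\log n/\Delta)^{1/\alpha}$, proved it optimal up to the logarithm, and suggested that the logarithm is sharp. We determine the minimax risk on the same class up to constants, simultaneously at low and high frequency, with known, partly known or unknown large jumps. With known large jumps, their logarithm is sharp for $\alpha\le1$. For $\alpha>1$ and fixed $\Delta$ it is not: the minimax rate is $n^{-1}(\log n/\log\log n)^{1/\alpha}$. In the presence of a Brownian component we improve their sub-polynomial rate for every $\alpha$. For $\alpha>1$ the optimal rate is then polynomial, $n^{-2(\alpha-1)/\alpha+o(1)}$, on classes of bounded variance.

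## 1. Setting and results

### 1.1 The model

Fix $\alpha\in(0,2)$ and $M,\varepsilon,\Delta>0$. Let $\mathcal A$ be the set of absolutely continuous Lévy measures $\nu$ on $[-\varepsilon,\varepsilon]$ that satisfy Orey's condition
$$\int_{|x|\le t}x^2\,\nu(dx)\ge Mt^{2-\alpha},\qquad 0<t\le\varepsilon. \tag{1}$$
No upper bound on $\nu$ is imposed. For $\nu\in\mathcal A$ and $b\in\mathbb R$, the increment $Z$ of the small jumps has characteristic function
$$\phi=e^{\psi},\qquad \psi(u)=\Delta\Big(ibu+\int(e^{iux}-1-iux)\,\nu(dx)\Big).$$
We want to estimate its density $g$.

The increment $J$ of the large jumps is independent of $Z$. It is compound Poisson with Lévy measure $\Delta\mu$, where $\mu$ is a finite absolutely continuous measure on $\{|x|>\varepsilon\}$. We observe $n$ independent copies $Y_1,\dots,Y_n$ of $Z+J$.

The statistician knows a measure $\mu_0$ of the same kind and a number $\beta\ge0$ such that $|\mu-\mu_0|(\mathbb R)\le\beta$. Thus $\beta=0$ means that the law of the large jumps is known, and $\mu_0=0$ means that only a bound on their intensity is known. With $\|\cdot\|$ the norm of $L^2(\mathbb R)$, the minimax risk is
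$$\mathcal R_n=\inf_{\hat g}\ \sup_{\nu,b,\mu}\ \mathbb E\|\hat g-g\|^2 .$$

In [1] the drift $b$ is a specified functional of $(\nu,\mu)$. Our results hold under that convention too. The upper bounds are uniform in $b$. In each lower bound the Lévy measures of the hypotheses differ by finite symmetric measures, so they share the same drift.

### 1.2 Previous results

To my knowledge, the best results are those of Duval, Jalal and Mariucci [1]. Write $\lambda=\mu(\mathbb R)$, and suppose that $\lambda\Delta$ and $\Delta\varepsilon^{-\alpha}$ are bounded.

* For known $\mu$, a spectral cut-off estimator has risk $O\big(n^{-1}(\log n/\Delta)^{1/\alpha}\big)$ [1, Theorem 1]. Remark 1 of [1] suggests that the factor $(\log n)^{1/\alpha}$ is optimal for fixed $\Delta$.
* For unknown $\mu$ at high frequency, the same bound holds with the additional term $\lambda^2\Delta^{2-1/\alpha}$ [1, Theorem 2]. Section 2.3 of [1] leaves open whether this term can be removed, and what can be done at low frequency.
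* For small $\Delta$ and restricted $M$, the minimax risk is at least $c\,n^{-1}\Delta^{-1/\alpha}$ [1, Theorem 3].
* With a known Brownian component and fixed $\Delta$, the best choice of cut-off in [1, Theorem 5] gives $\exp(-c(\log n)^{\alpha/2})$. The case $\alpha=1$ is [1, Corollary 1].

The companion paper [2] leaves the same logarithmic gap for the density of the whole increment.

### 1.3 New results

**Theorem 1.** Let $\alpha\in(0,2)$ and $T\ge1$. There are $c,C,n_0>0$, depending only on $\alpha$ and $T$, with the following property. If
$$n\ge n_0,\qquad \tau:=M\Delta\varepsilon^{-\alpha}\le T,\qquad \Delta(\mu_0(\mathbb R)+\beta)\le T,$$
then $c\,r_n\le\mathcal R_n\le C\,r_n$, where
$$r_n=(M\Delta)^{-1/\alpha}\left[\frac1n\left(\frac{\log n}{\log\big(e+\tau(\log n)^{\alpha-1}\big)}\right)^{1/\alpha}+(\beta\Delta)^2\right].$$

For fixed $M$ and $\varepsilon$, this has three consequences.

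1. If $\beta=0$, $\alpha>1$ and $\Delta$ is fixed, the minimax rate is $n^{-1}(\log n/\log\log n)^{1/\alpha}$. This is strictly faster than the rate of [1], on the same class.
2. If $\beta=0$, the rate of [1] is optimal exactly when $\Delta(\log n)^{\alpha-1}$ stays bounded. In particular it is optimal for $\alpha\le1$.
3. If the large jumps are unknown, the term $\lambda^2\Delta^{2-1/\alpha}$ cannot be removed. No uniformly consistent estimator then exists for fixed $\Delta$, nor for $\Delta\to0$ when $\alpha\le1/2$.

Theorem 1 also closes the pure-jump gap in [2].

**Corollary 2.** Consider all Lévy processes without Gaussian part whose Lévy density satisfies (1) with $\varepsilon=1$, the large jumps being unrestricted. For $M\Delta\le T$ and $n\ge n_0$, the minimax risk for the density of the whole increment is of exact order $n^{-1}(\log n/(M\Delta))^{1/\alpha}$.

*Proof.* The upper bound is [2, Theorem 2]. The class contains our model with $\mu_0=0$, $\beta=0$ and any $\varepsilon\ge1$. Let $\varepsilon\to\infty$ in the lower bound of Theorem 1. ∎

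Now suppose that we observe $n$ copies of $Z+J+\sigma W_\Delta$, where $W$ is an independent Brownian motion. As in [1], $\sigma>0$ and $\mu$ are known. Let $\mathcal R_n^{\sigma,V}$ be the minimax risk for $g$ over those $\nu\in\mathcal A$ with $\int x^2\nu(dx)\le V$.

**Theorem 3.** Fix $\alpha,M,\varepsilon,\Delta,\mu,\sigma$ and $V>M\varepsilon^{2-\alpha}$. As $n\to\infty$,
$$\mathcal R_n^{\sigma,V}=n^{-2(\alpha-1)/\alpha+O(1/\log\log n)}\qquad\text{if }1<\alpha<2,$$
$$-\log\mathcal R_n^{\sigma,V}\asymp\Big(\frac{\log n}{\log\log n}\Big)^{\alpha}\qquad\text{if }0<\alpha\le1 .$$
The upper bounds are attained by an estimator that does not depend on $V$.

Every $\nu\in\mathcal A$ satisfies the variance bound for some $V$. So Theorem 3 improves the rate $\exp(-c(\log n)^{\alpha/2})$ for every process covered by [1], although its constants depend on $V$.

Our estimators use $M$ and $\alpha$, and minimise a contrast over the model. We make no claim about adaptation or computational cost.

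### 1.4 Ideas and credit

Because the jumps of $Z$ are bounded, $\psi$ is entire. For $\alpha>1$ and fixed $\Delta$, it is close to a polynomial of degree $K\asymp\log n/\log\log n$ at all relevant frequencies. The same effective dimension governs Gaussian mixtures with compactly supported mixing law [3, 4].

Polynomials of degree $K$ weighted by $e^{-|u|^\alpha}$ live on $|u|\lesssim K^{1/\alpha}$ (Mhaskar and Saff [5]), a fact used for extrapolation in [6]. Here the weight $|\phi|$ is unknown, has no uniform lower bound, and may oscillate strongly. The main step, Proposition 7, handles this by using the positive definiteness of $|\phi|^{1/(8K)}$.

Minimum distance estimators for Lévy processes were used by Neumann and Reiß [7]. Our lower bound is in the spirit of Kim's Fourier and polynomial construction for normal mixtures [8].

## 2. Preliminaries

### 2.1 Normalisation

Divide the observations by $\ell=(M\Delta)^{1/\alpha}$ and absorb $\Delta$ into the Lévy measures. This multiplies squared $L^2$ distances between densities by $\ell$, and replaces $\beta$ by $\beta\Delta$. We may therefore assume
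$$M=\Delta=1,\qquad \varepsilon=a:=\tau^{-1/\alpha}\ge a_0:=T^{-1/\alpha},\qquad \mu_0(\mathbb R)+\beta\le T.$$
Note that $a_0\le1$. Put
$$L=\log n,\qquad H=\log\big(e+L^{1-1/\alpha}/a\big),\qquad K_*=L/H.$$
Then $cL/\log L\le K_*\le L$. Since $\log(e+x^\alpha)\asymp\log(e+x)$, Theorem 1 says that
$$\mathcal R_n\asymp K_*^{1/\alpha}/n+\beta^2 .$$

In Sections 2–4, the constants $c,C$ depend only on $(\alpha,T)$ and may change from line to line, and $n\ge n_0(\alpha,T)$. We write $\mathcal Ff(u)=\int e^{iux}f(x)\,dx$. Given $m>0$, we write $\operatorname{av}f=\frac1{2m}\int_{-m}^mf$.

Let $\Phi$ be the set of all the characteristic functions $\phi$. We have $|\phi|=e^{-Q}$, where $Q(u)=\int(1-\cos ux)\,\nu(dx)$. Since $1-\cos y\ge y^2/3$ for $|y|\le2$, condition (1) gives $Q(u)\ge|u|^\alpha/3$ for $|u|\ge1/a$. Hence
$$|\phi(u)|\le Ce^{-|u|^\alpha/3}\qquad(u\in\mathbb R,\ \phi\in\Phi). \tag{2}$$

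### 2.2 Positive definiteness

The first lemma is standard.

**Lemma 4.** If $f$ is a nonnegative characteristic function and $I$ is an interval of length $r$, then $\int_If\le2\int_{-r}^rf$.

*Proof.* The function $k(u)=(1-|u|/r)_+$ has a nonnegative Fourier transform. Therefore $\int k(u-u_0)f(u)\,du\le\int kf$ for every $u_0$. If $u_0$ is the centre of $I$, then $k(\cdot-u_0)\ge1/2$ on $I$. ∎

Write $V(\phi)=\int x^2\nu(dx)$. For $|u|\le1/a$ we have $Q(u)\ge V(\phi)u^2/3$. Covering $[-m,m]$ by intervals of length $1/a$ and applying Lemma 4 gives
$$\int_{-m}^m|\phi|^2\le C(1+am)\,V(\phi)^{-1/2}. \tag{3}$$

**Lemma 5.** Let $\phi\in\Phi$, $m\ge1/a$ and $s=m^{-\alpha}$. Then
$$\int_{\mathbb R}(1+|u|/m)^3\,|\phi(u)|^s\,du\le Cm\operatorname{av}|\phi|^s .$$

*Proof.* Fix $j\ge1$, and put $I_j=[jm,(j+1)m]$ and $t=1/(jm)\le a$. By (1) there is a measure $\nu'\le\nu$ on $[-t,t]$ with $\int x^2\nu'(dx)=t^{2-\alpha}$. Let $\tilde Q(u)=\int(1-\cos ux)\,\nu'(dx)$. Then
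$$s\tilde Q\ge j^\alpha/3\ \text{ on }I_j,\qquad s\tilde Q\le j^{\alpha-2}/2\le1/2\ \text{ on }[-m,m].$$
Since $\nu-\nu'\ge0$, the function $e^{-s(Q-\tilde Q)}$ is a nonnegative characteristic function. By Lemma 4,
$$\int_{I_j}e^{-sQ}\le e^{-j^\alpha/3}\int_{I_j}e^{-s(Q-\tilde Q)}\le2e^{-j^\alpha/3}e^{1/2}\int_{-m}^me^{-sQ}.$$
Multiply by $(j+2)^3$, sum over $j$, and use that $Q$ is even. ∎

### 2.3 Polynomials modulo $2\pi i$

Put $\varrho(w)=\min\{1,\operatorname{dist}(w,2\pi i\mathbb Z)\}$ for $w\in\mathbb C$. This function is even and 1-Lipschitz, and $|e^w-1|\ge c\varrho(w)$.

We use the Remez inequality [9, Section 5.1] in the following form. If $q$ is a real polynomial of degree at most $K$ and $E\subset[-1,1]$ has positive measure, then $\max_{[-1,1]}|q|\le(8/|E|)^K\sup_E|q|$.

**Lemma 6.** Let $P\not\equiv0$ be a complex polynomial of degree at most $K$ with $P(0)=0$. Let $\theta=\min\{1,\max_{[-m,m]}|P|\}$. Then
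$$\operatorname{av}\big(\theta/\varrho(P)\big)^{1/(4K)}\le C_0$$
for an absolute constant $C_0$.

*Proof.* By scaling, take $m=1$. It suffices to show that, for all $t>0$,
$$\big|\{u\in[-1,1]:\varrho(P(u))\le\theta t\}\big|\le22\,t^{1/(2K)}. \tag{4}$$
Indeed, $(\theta/\varrho(P))^{1/(4K)}$ then exceeds $y$ on a set of measure at most $22y^{-2}$. We may assume $t^{1/(2K)}\le1/2$, since otherwise (4) is trivial.

Let $B=\max_{[-1,1]}|P|$. Choose $R\in\{\operatorname{Re}P,\operatorname{Im}P\}$ with $\max_{[-1,1]}|R|\ge B/2$. On the set in (4), $\operatorname{dist}(R,2\pi\mathbb Z)\le\theta t$.

Since $R(0)=0$, we have $\max_{[-1,1]}|R'|\ge B/2$. By the Remez inequality, $|R'|\le B\sqrt t/2$ on a subset of $[-1,1]$ of measure at most $8t^{1/(2K)}$. Up to finitely many points, the rest of $[-1,1]$ is a union of at most $3K$ intervals $I$ on which $R'$ is monotone and of constant sign.

On such an interval substitute $y=R(u)$. The Jacobian $w(y)=1/|R'(u)|$ is monotone on $R(I)$, is at most $2/(B\sqrt t)$, and has integral $|I|$. Extend it by zero. Monotonicity gives $\sum_kw(y+2\pi k)\le\sup w+|I|/(2\pi)$. So $I$ contributes at most
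$$\int_{-\theta t}^{\theta t}\sum_kw(y+2\pi k)\,dy\le4\sqrt t+t|I|$$
to the measure in (4). The total is at most $8t^{1/(2K)}+12K\sqrt t+2t$. Finally, $K\sqrt t\le K2^{1-K}t^{1/(2K)}\le t^{1/(2K)}$. ∎

### 2.4 Comparing two elements of $\Phi$

Let $\phi_i=e^{\psi_i}\in\Phi$ for $i=1,2$. Put $h=\phi_1-\phi_2$, $D=\psi_1-\psi_2$ and $V_i=V(\phi_i)$. Let $P$ be the Taylor polynomial of $D$ at $0$ of degree $K\ge1$, so $P(0)=0$. Define $\theta$ as in Lemma 6, with $\theta=0$ if $P\equiv0$. For real $u$,
$$c\,|\phi_i|\,\varrho(D)\le|h|\le(|\phi_1|+|\phi_2|)\min\{1,|D|\}, \tag{5}$$
$$|D(u)-P(u)|\le(V_1+V_2)\,a^{-2}\,(ea|u|/K)^{K+1}, \tag{6}$$
$$\min\{1,|P(u)|\}\le\theta\,(2+2|u|/m)^K. \tag{7}$$

For (5), use $|h|=|\phi_2||e^D-1|=|\phi_1||e^{-D}-1|$ and $|e^x-e^y|\le\max(|e^x|,|e^y|)\,|x-y|$. For (6), use $|D^{(K+1)}|\le(V_1+V_2)a^{K-1}$. Inequality (7) follows from Chebyshev's bound on the growth of a polynomial outside an interval.

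## 3. The upper bound in Theorem 1

Let $A\ge20$ be a constant, fixed in the next proof. Put
$$K=\lceil AK_*\rceil,\qquad s=\frac1{8K},\qquad m=(8K)^{1/\alpha},\qquad U=(6L)^{1/\alpha}.$$
For $n\ge n_0$ we have $m\ge\max(1,1/a)$.

Frequencies beyond $U$ are negligible by (2). The next result says that a difference of two elements of $\Phi$ is in fact concentrated on a set of measure $O(m)$.

**Proposition 7.** For all $\phi_1,\phi_2\in\Phi$, with $h=\phi_1-\phi_2$, there is a measurable $S\subset[-U,U]$ such that
$$\int_S(1+|u|/m)^2\,du\le Cm,\qquad \|h\|_{L^2([-U,U]\setminus S)}\le U^{-1/2}\big(\|h\|+n^{-1/2}\big).$$

*Proof.* If $m\ge U$, take $S=[-U,U]$. Otherwise $8K<6L$. Then $H>A$, and $a=L^{1-1/\alpha}/(e^H-e)\le L$.

Put $\delta=\|h\|+1/n$. We first find $\theta\in[0,1]$ such that
$$|h(u)|\le\big(|\phi_1(u)|+|\phi_2(u)|\big)\,\theta\,(2+2|u|/m)^K+2/n\qquad(|u|\le U), \tag{8}$$
$$\theta^s\operatorname{av}|\phi_i|^s\le C\delta^s\qquad(i=1,2). \tag{9}$$

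*Case 1: $\max(V_1,V_2)>n^8$,* say $V_1>n^8$. By (3), $\int_{-m}^m|\phi_1|^2\le n^{-2}$. Hence $\operatorname{av}|\phi_i|\le\delta$ for both $i$. Take $\theta=1$. Then (8) is trivial, and (9) follows from Jensen's inequality.

*Case 2: $V_1,V_2\le n^8$.* Take $P$ and $\theta$ from Section 2.4. We have
$$\frac{eaU}K\le\frac{e\,6^{1/\alpha}H}{A(e^H-e)}\le e^{-H/2},$$
where the last inequality holds once $A$ is large enough in terms of $\alpha$. This fixes $A$. By (6),
$$|D-P|\le2a_0^{-2}n^{8-A/2}\le1/n\quad\text{on }[-U,U].$$
Now (5) and (7) give (8).

They also give $|\phi_i|\varrho(P)\le C|h|+1/n$ on $[-m,m]$, so $\operatorname{av}(|\phi_i|\varrho(P))\le C\delta$. If $\theta=0$, then (9) is trivial. Otherwise Cauchy–Schwarz, Jensen's inequality and Lemma 6 give
$$\theta^s\operatorname{av}|\phi_i|^s\le\Big(\operatorname{av}\big(|\phi_i|\varrho(P)\big)^{2s}\Big)^{1/2}\Big(\operatorname{av}\big(\theta/\varrho(P)\big)^{2s}\Big)^{1/2}\le C\delta^s .$$

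*Construction of $S$.* Put
$$W_i(u)=(1+|u|/m)\,\frac{|\phi_i(u)|^s}{\operatorname{av}|\phi_i|^s}.$$
Since $Ks=1/8$, inequality (9) yields a constant $C_1$ such that
$$\Big(|\phi_i(u)|\,\theta\,(2+2|u|/m)^K\Big)^s\le C_1\delta^sW_i(u).$$
Let $S=\{|u|\le U:C_1\max(W_1,W_2)>1/2\}$. By Lemma 5,
$$\int_S(1+|u|/m)^2\le2C_1\sum_{i=1}^2\int(1+|u|/m)^2\,W_i\le Cm .$$
On $[-U,U]\setminus S$, inequality (8) gives $|h|\le2^{1-8K}\delta+2/n$. The $L^2$ norm of $h$ on this set is therefore at most $\sqrt{2U}\,(2^{1-8K}\|h\|+4/n)$. Since $K\ge cL/\log L$, this is at most $U^{-1/2}(\|h\|+n^{-1/2})$ for $n\ge n_0$. ∎

**The estimator.** Let
$$\hat\phi(u)=\exp\Big(-\int(e^{iux}-1)\,\mu_0(dx)\Big)\cdot\frac1n\sum_{j=1}^ne^{iuY_j}, \tag{10}$$
so that $|\hat\phi|\le e^{2T}$. For $\varphi\in\Phi$ put
$$\Gamma(\varphi)=\|\varphi\|^2-2\operatorname{Re}\int\varphi\,\overline{\hat\phi}.$$
By (2), $\Gamma$ is bounded and continuous on $\Phi$ for the $L^1$ metric. Fix an $L^1$-dense sequence in $\Phi$, and let $\tilde\phi$ be its first element with $\Gamma(\tilde\phi)\le\inf_\Phi\Gamma+1/n$. This is a measurable choice. The estimator $\tilde g$ is the probability density with characteristic function $\tilde\phi$.

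**Its risk.** Let $h=\tilde\phi-\phi$ and $\xi=\hat\phi-\mathbb E\hat\phi$. Each $\xi(u)$ is an average of $n$ independent, bounded, centred variables. So $|\xi|\le C$ and $\mathbb E|\xi(u)|^4\le Cn^{-2}$. Also $|\mathbb E\hat\phi-\phi|\le(e^{2\beta}-1)|\phi|$, so $\|\mathbb E\hat\phi-\phi\|\le C\beta$.

The inequality $\Gamma(\tilde\phi)\le\Gamma(\phi)+1/n$ gives
$$\|h\|^2\le2\int|h||\xi|+C\beta\|h\|+1/n .$$
Define
$$\Xi_1=\Big(m\int\frac{|\xi(u)|^4}{(1+|u|/m)^2}\,du\Big)^{1/4},\qquad \Xi_2=\Big(\frac1U\int_{-U}^U|\xi|^2\Big)^{1/2}.$$
Then $\mathbb E\,\Xi_1^2\le Cm/n$ and $\mathbb E\,\Xi_2^2\le C/n$. Apply Proposition 7 to $(\tilde\phi,\phi)$ and split $\int|h||\xi|$ into three parts.

* On $S$, two applications of Cauchy–Schwarz bound the integral by $\|h\|(\int_S|\xi|^2)^{1/2}\le C\|h\|\,\Xi_1$.
* On $[-U,U]\setminus S$, it is at most $(\|h\|+n^{-1/2})\,\Xi_2$.
* On $\{|u|>U\}$, it is at most $Ce^{-U^\alpha/6}=C/n$, by (2).

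Hence $\|h\|^2\le C(\Xi_1^2+\Xi_2^2+\beta^2+1/n)$. By Plancherel's identity,
$$\mathbb E\|\tilde g-g\|^2\le C\big(m/n+\beta^2\big)\le C\big(K_*^{1/\alpha}/n+\beta^2\big).\qquad∎$$

## 4. The lower bound in Theorem 1

All small-jump measures in this section are symmetric. Their common drift is a known shift, so we take $b=0$.

Adding an even integrable function $\eta$ with $\int\eta=0$ to a Lévy density multiplies the characteristic function by $e^{\mathcal F\eta}$. Equivalently, it convolves the law with $\sum_{j\ge0}\eta^{*j}/j!$.

### 4.1 A chi-square calculus

For a probability measure $\Pi$ and a finite signed measure $\zeta\ll\Pi$, put $\|\zeta\|_\Pi=\|d\zeta/d\Pi\|_{L^2(\Pi)}$. Thus $\|\Pi\|_\Pi=1$ and $\|\Pi'-\Pi\|_\Pi^2=\chi^2(\Pi',\Pi)$. We identify densities with measures.

**Lemma 8.** Let $\omega\ge0$ have integral $\Omega<\infty$, and let $\rho_t$ be the compound Poisson law with Lévy density $t\omega$. Let $|\eta|\le\omega$ and $\int\eta=0$, and put $\langle\eta\rangle=(\int\eta^2/\omega)^{1/2}$. Then:

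(a) $\|\zeta_1*\zeta_2\|_{\Pi_1*\Pi_2}\le\|\zeta_1\|_{\Pi_1}\|\zeta_2\|_{\Pi_2}$;

(b) $\|\rho_1*\eta^{*j}\|_{\rho_1}\le j!\,\langle\eta\rangle^j$ for $j\ge0$;

(c) $\|\rho_1\|_{\rho_{1/2}}\le e^{\Omega/4}$.

*Proof.* By the conditional Jensen inequality, the norm does not increase when the same Markov kernel is applied to $\zeta$ and $\Pi$. Applied to product measures and the sum map, this gives (a). It also bounds the norm in (c) by that of Poisson$(\Omega)$ relative to Poisson$(\Omega/2)$, which equals $e^{\Omega/4}$.

For (b), let $(x_i)$ be a Poisson point process with intensity $t\omega$, and let $\Sigma=\sum_i(\eta/\omega)(x_i)$. Then $\mathbb E\Sigma=0$ and $\mathbb E\Sigma^2=t\langle\eta\rangle^2$. Conditioning on the number of points gives, for bounded $f$,
$$\mathbb E\Big[f\Big(\sum_ix_i\Big)\Sigma\Big]=t\int f\,d(\rho_t*\eta).$$
So $\|\rho_t*\eta\|_{\rho_t}\le t^{-1/2}\langle\eta\rangle$ by Cauchy–Schwarz. For $j\ge1$, write $\rho_1*\eta^{*j}=(\rho_{1/j}*\eta)^{*j}$, apply (a), and use $j^{j/2}\le j!$. ∎

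### 4.2 The base law

We build the base law from a Pólya frequency density, whose characteristic function is the reciprocal of a canonical product. Put $\lambda_k=(k/4)^{1/\alpha}$ and
$$G(z)=\prod_{k\ge1}\Big(1+\frac{z^2}{\lambda_k^2}\Big)=\sum_{k\ge0}p_kz^{2k},\qquad q(x)=\frac1{|x|}\sum_{k\ge1}e^{-\lambda_k|x|}.$$
The identity $\log(1+u^2/\lambda^2)=\int(1-\cos ux)e^{-\lambda|x|}|x|^{-1}dx$ gives
$$\log G(u)=\int(1-\cos ux)\,q(x)\,dx .$$
Comparing sums with integrals gives, for real $x\neq0$ and $u$,
$$q(x)\le C|x|^{-1-\alpha},\qquad \log G(u)\le C|u|^\alpha,\qquad \sum_k\frac{u^2}{\lambda_k^2+u^2}\le C|u|^\alpha. \tag{11}$$
For $0<|x|\le1$, at least $3|x|^{-\alpha}$ indices satisfy $\lambda_k|x|\le1$. So $q(x)\ge|x|^{-1-\alpha}$ there.

Put $r=a_0/4$ and
$$\omega(x)=2\max(|x|,r)^{-1-\alpha}\,\mathbf 1_{|x|\le a},\qquad \nu_0(dx)=\big(q(x)\mathbf 1_{|x|\le r}+\omega(x)\big)\,dx .$$
Then $\Omega=\int\omega\le C$. If $|\eta|\le\omega/2$, the density of $\nu_0+\eta$ is at least $|x|^{-1-\alpha}$ on $[-a,a]$, so $\nu_0+\eta\in\mathcal A$.

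Let $g_0,\phi_0$ be the density and characteristic function associated with $\nu_0$. Let $g_\circ,\phi_\circ$ be those associated with $q\mathbf 1_{[-r,r]}$; they depend only on $(\alpha,T)$. Then $g_0=g_\circ*\rho_1$. Since $\int_{|x|>r}q\le C$ and $\Omega\le C$,
$$1\le\phi_\circ G\le C,\qquad c\,\phi_\circ\le\phi_0\le\phi_\circ\qquad\text{on }\mathbb R. \tag{12}$$

For $N\ge1$ let $G_N(z)=\sum_{k\le N}p_kz^{2k}$. This polynomial is an approximate inverse of $\phi_\circ$, and we need three of its properties.

First, by (11),
$$\sum_kkp_ku^{2k}=G(u)\sum_k\frac{u^2}{\lambda_k^2+u^2}\le C|u|^\alpha G(u).$$
Hence $G-G_N\le C|u|^\alpha G/N$ on $\mathbb R$. With (12), this gives a constant $c_1>0$ such that
$$\phi_0(u)G_N(u)\ge c\qquad\text{for }|u|\le c_1N^{1/\alpha}. \tag{13}$$

Second, by (11) again,
$$G_N(X)\le(X/N^{1/\alpha})^{2N}G(N^{1/\alpha})\le(CX/N^{1/\alpha})^{2N}\qquad\text{for }X\ge N^{1/\alpha}. \tag{14}$$

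Third, the $p_k$ are elementary symmetric functions of positive numbers, so $(k+1)p_{k+1}\le p_1p_k$. The polynomial $p(t)=\sum_{k\le N}p_kt^k$ therefore satisfies $p'\le p_1p$ on $[0,\infty)$. Thus
$$|G_N(u+iy)|\le p(u^2+y^2)\le G(u)e^{p_1y^2}.$$
Also $\cos(ux)\cosh(yx)-1\le(\cos ux-1)+(\cosh yx-1)$, which gives
$$|\phi_\circ(u+iy)|\le\phi_\circ(u)\exp\big(Cy^2e^{r|y|}\big).$$
Combining these bounds with (12), uniformly in $N$ and in real $u,y$,
$$|\phi_\circ G_N|(u+iy)\le\exp\big(Ce^{2r|y|}\big). \tag{15}$$

### 4.3 The perturbations

**Proposition 9.** There are a Euclidean space $E$ of dimension $d\asymp K_*^{1/\alpha}$ and a linear map $F\mapsto\eta_F$, from $E$ to even functions with integral zero, such that:

(a) $|\eta_F|\le n^{1/8}\|F\|_E\,\omega$;

(b) $\|g_0*\eta_F\|\ge c\|F\|_E$;

(c) $\|g_0*\eta_F\|_{g_0}\le C\|F\|_E$.

*Proof.* Let $N=\lfloor c_2K_*\rfloor$ and $d=\lfloor c_3N^{1/\alpha}\rfloor$, where $c_2,c_3\in(0,1)$ are chosen below. Let $a'=\min(a,N)\ge a_0$.

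We use a cut-off of Ehrenpreis type. Let $\chi$ be the indicator of $[-3a'/4,3a'/4]$, convolved once with the uniform density on $[-a'/8,a'/8]$ and $2N$ times with the uniform density on $[-a'/(16N),a'/(16N)]$. Then $\chi$ is even and of class $C^{2N}$, and $0\le\chi\le1$. It equals $1$ on $[-a'/2,a'/2]$ and vanishes outside $[-a',a']$. Moreover
$$|\chi'|\le8/a_0,\qquad |\chi^{(j)}|\le(16N/a')^j\quad(j\le2N).$$

For a cosine polynomial $F(x)=\sum_{j=0}^df_j\cos(2\pi jx/a_0)$, put
$$\|F\|_E^2=\int_{-a_0/2}^{a_0/2}F^2,\qquad v(x)=\chi(x)e^{-x^2/2}F(x),\qquad \eta_F=\sum_{k\le N}(-1)^kp_k\,v^{(2k)}.$$
Let $E$ be a $d$-dimensional space of such $F$ on which $\int v=0$. Then $\eta_F$ is even, $\int\eta_F=0$, and $\mathcal F\eta_F=G_N\,\mathcal Fv$. By the periodicity of $F$,
$$\|v\|\ge c\|F\|_E,\qquad \|v'\|\le Cd\,\|F\|_E,\qquad \int e^{2yx}v(x)^2\,dx\le Ce^{y^2}\|F\|_E^2 . \tag{16}$$

*Proof of (a).* For $j\le2N$ we have
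$$|F^{(j)}|\le C\sqrt d\,(2\pi d/a_0)^j\|F\|_E,\qquad |(e^{-x^2/2})^{(j)}|\le(2N)^{j/2}.$$
The second bound holds because, by Fourier inversion, the derivative is bounded by the $j$-th absolute Gaussian moment. Put $X=CN^{1/\alpha}(1+N^{1-1/\alpha}/a)$, with $C\ge1$ so large that $X\ge2\pi d/a_0+\sqrt{2N}+16N/a'$. By Leibniz's rule, $|v^{(j)}|\le C\sqrt d\,X^j\|F\|_E$. Hence
$$|\eta_F|\le C\sqrt d\,G_N(X)\,\|F\|_E .$$
We have $\omega\ge N^{-3}$ on $[-a',a']$. Also $\log(1+N^{1-1/\alpha}/a)\le CH$: use $N\le L$ if $\alpha\ge1$, and $a\ge a_0$ if $\alpha<1$. So (14) gives $|\eta_F|\le e^{CNH}\|F\|_E\,\omega$, with $C$ independent of $c_2$ and $c_3$. Since $NH\le c_2L$, a small $c_2$ gives (a).

*Proof of (b).* By (16), a small $c_3$ ensures $\|v'\|\le\frac12c_1N^{1/\alpha}\|v\|$. Then at least three quarters of $\int|\mathcal Fv|^2$ comes from $|u|\le c_1N^{1/\alpha}$. Now use $\mathcal F(g_0*\eta_F)=\phi_0G_N\mathcal Fv$ and (13).

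*Proof of (c).* Let $w=g_\circ*\eta_F$ and $\bar g=g_\circ*\rho_{1/2}$. Then $g_0*\eta_F=w*\rho_1$ and $g_0=\bar g*\rho_{1/2}$. By Lemma 8(a) and (c), it suffices to show that $\int w^2/\bar g\le C\|F\|_E^2$.

The density $g_\circ$ has all exponential moments, and the Fourier transform of $e^{yx}w(x)$ is $(\phi_\circ G_N\mathcal Fv)(u-iy)$. By Plancherel's identity, (15) and (16),
$$\int e^{2yx}w(x)^2\,dx\le\exp\big(Ce^{2r|y|}\big)\|F\|_E^2 .$$
Taking $y=0$ gives $\|w\|\le C\|F\|_E$. Taking $y=\pm(\log j)/(2r)$ gives, for integers $j\ge1$,
$$\int_{|x|\ge j}w^2\le2\exp\Big(Cj-\frac4{a_0}\,j\log j\Big)\|F\|_E^2 . \tag{17}$$

Next we bound $\bar g$ from below. We have $\omega/2\ge\mathbf 1_{[-a_0,a_0]}$. By induction, the $k$-fold convolution of this indicator is at least $(a_0/2)^{k-1}$ on $[-ka_0/2,ka_0/2]$. On that interval, $\rho_{1/2}$ therefore dominates $c(a_0/2)^k/k!$ times Lebesgue measure. Choose a constant $R_0>0$ with $\int_{-R_0}^{R_0}g_\circ\ge1/2$, and take $k=\lceil2(|x|+R_0)/a_0\rceil$. Then
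$$\bar g(x)\ge c\,\frac{(a_0/2)^k}{k!}\ge c\exp\Big(-\frac3{a_0}|x|\log(2+|x|)\Big). \tag{18}$$
Sum over the sets $\{j\le|x|<j+1\}$, using (17) and (18). The series converges because $4>3$. This proves (c). ∎

### 4.4 The term $K_*^{1/\alpha}/n$

Take $\mu=\mu_0$. Let $\delta=\kappa\sqrt{d/n}$, where $\kappa\in(0,1)$ is a small constant. By a volume argument, the ball of radius $\delta$ in $E$ contains $2^d$ points at mutual distances at least $\delta/2$.

For $F$ in this ball, Proposition 9(a) gives $|\eta_F|\le n^{-1/3}\omega$. So $\nu_0+\eta_F\in\mathcal A$ and $\langle\eta_F\rangle\le Cn^{-1/3}$. The corresponding density is
$$g_F=g_0+g_0*\eta_F+R_F,\qquad R_F=\sum_{j\ge2}g_0*\eta_F^{*j}/j!\,.$$
By Lemma 8(a) and (b), $\|R_F\|_{g_0}\le Cn^{-2/3}$. Since $g_0\le C$ by (2), also $\|R_F\|\le Cn^{-2/3}$. For distinct points $F,F'$ of the packing, Proposition 9 now gives
$$\|g_F-g_{F'}\|\ge c\delta-Cn^{-2/3},\qquad n\chi^2(g_F,g_0)\le C\kappa^2d+Cn^{-1/3}.$$

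The Kullback–Leibler divergence is at most $\chi^2$, and adding $J$ does not increase it. By Fano's inequality, every test among the $2^d$ hypotheses has maximal error probability at least
$$1-\frac{C\kappa^2d+Cn^{-1/3}+\log2}{d\log2}.$$
This is at least $1/2$ for small $\kappa$ and $n\ge n_0$. Hence $\mathcal R_n\ge c\delta^2\ge cK_*^{1/\alpha}/n$.

### 4.5 The term $\beta^2$

For $0<t<a$, let $\mathcal U_t^+$ and $\mathcal U_t^-$ be the uniform laws on $\{a<|x|<a+t\}$ and $\{a-t<|x|<a\}$. Compare the two admissible pairs
$$(\nu,\mu)=(\nu_0,\ \mu_0+\beta\,\mathcal U_t^+)\qquad\text{and}\qquad(\nu,\mu)=(\nu_0+\beta\,\mathcal U_t^-,\ \mu_0).$$
Let $t\to0$ with $n$ fixed. By dominated convergence, the two characteristic functions of $Y_1$ converge in $L^1$ to the same characteristic function. By Fourier inversion and Scheffé's lemma, the total variation distance between the laws of the two samples tends to $0$.

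The squared distance between the two targets tends to
$$\frac1{2\pi}\int\phi_0(u)^2\big(1-e^{-\beta(1-\cos au)}\big)^2du\ \ge\ c\beta^2\int_0^{2\pi/a_0}(1-\cos au)^2\,du\ \ge\ c\beta^2 .$$
Here we used (12), $\beta\le T$ and $a\ge a_0$. Le Cam's two-point bound gives $\mathcal R_n\ge c\beta^2$. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 3

We use the normalisation of Section 2.1, keeping the names $\sigma$ and $V$ for the rescaled parameters. Thus $V>a^{2-\alpha}$. Constants may now depend on all the fixed parameters.

### 5.1 Upper bound

Let $K$ be the largest integer with $K^K\le n$. Then $K\sim L/\log L$ and $K\log K=L+O(\log L)$. Put $m=\sqrt K$ and $I=[-m,m]$.

Let $\check\phi(u)=e^{\sigma^2u^2/2}\hat\phi(u)$, where $\hat\phi$ is given by (10) with $\mu_0=\mu$. This is an unbiased estimator of $\phi(u)$, with variance at most $C^K/n$ on $I$. Choose $\tilde\phi\in\Phi$, measurably as in Section 3, to minimise $\|\tilde\phi-\check\phi\|_{L^2(I)}$ up to $1/n$. The estimator is the corresponding density. It does not depend on $V$.

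Use the notation of Section 2.4 with $\phi_1=\tilde\phi$ and $\phi_2=\phi$. Put $\delta=\|h\|_{L^2(I)}+K^{-K/2}$. Since $\|h\|_{L^2(I)}\le2\|\check\phi-\phi\|_{L^2(I)}+1/n$,
$$\mathbb E\delta^2\le C^KK^{-K}. \tag{19}$$
We claim that
$$\min\{1,|D(u)|\}\le C^K\delta\,(1+|u|/m)^K\qquad(u\in\mathbb R). \tag{20}$$

We have $|\phi(u)|\ge e^{-Vu^2/2}$. By (3) applied on $[-1,1]$, there is a constant $V'$ such that $V_1>V'$ implies $\delta\ge c$. In that case (20) is trivial.

Suppose $V_1\le V'$. Then (6) gives
$$\min\{1,|D(u)-P(u)|\}\le(C|u|/K)^K=C^KK^{-K/2}(|u|/m)^K. \tag{21}$$
On $I$ we have $|\phi|\ge e^{-VK/2}$, so (5) and (21) give $\operatorname{av}\varrho(P)\le C^K\delta$. By Lemma 6 and Markov's inequality, $\varrho(P)\ge(2C_0)^{-4K}\theta$ on at least half of $I$. Hence $\theta\le C^K\delta$. Now (7) and (21) prove (20).

By (2), (5), (19) and (20),
$$\mathbb E|h(u)|^2\le Ce^{-2|u|^\alpha/3}\min\bigg\{1,\Big(\frac{C(\sqrt K+|u|)}K\Big)^{2K}\bigg\}.$$

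If $\alpha>1$, use $e^{-|u|^\alpha/3}(\sqrt K+|u|)^{2K}\le(CK^{1/\alpha})^{2K}$ and integrate. This gives
$$\mathbb E\|h\|^2\le C^KK^{-2K(1-1/\alpha)}=n^{-2(\alpha-1)/\alpha+O(1/\log L)}.$$

If $\alpha\le1$, the minimum is at most $4^{-K}$ for $|u|\le cK$ and large $n$. The range $|u|>cK$ contributes at most $Ce^{-cK^\alpha}$. So $\mathbb E\|h\|^2\le Ce^{-cK^\alpha}$.

Plancherel's identity gives both upper bounds.

### 5.2 Lower bound

Now let $\omega=\kappa\mathbf 1_{[-a,a]}$, where $\kappa>0$ satisfies $a^{2-\alpha}+4\kappa a^3/3\le V$. Let $\nu_0$ have density
$$\tfrac{2-\alpha}2\,|x|^{-1-\alpha}\,\mathbf 1_{|x|\le a}+\omega(x).$$
Then $\nu_0+\eta$ is admissible whenever $|\eta|\le\omega$. The characteristic function associated with $\nu_0$ satisfies $\phi_0(u)\ge e^{-C(1+|u|^\alpha)}$.

Let $K$ be the smallest even integer with $K^K\ge n$. Again $K\log K=L+O(\log L)$. Put $t=\min(a,\sigma)/(2K)$. Let $v$ be the $(K+1)$-fold convolution of the uniform density on $[-t,t]$, and let
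$$\eta=K^{-2}t^K\,v^{(K)},$$
where the derivative is taken in the weak sense. Then $\eta$ is even, has integral zero, and is supported in $[-a,a]$. Moreover
$$\|\eta\|_\infty\le\frac{K^{-2}}{2t}\to0,\qquad |\mathcal F\eta(u)|=K^{-2}\,\frac{|\sin tu|^{K+1}}{|tu|}.$$
For large $n$ we therefore have $|\eta|\le\omega$ and $\langle\eta\rangle\le1/2$. We compare $\nu_0$ with $\nu_0+\eta$.

*The samples are indistinguishable.* Let $\gamma$ and $\gamma_1$ be the centred normal densities with variances $\sigma^2$ and $\sigma^2/2$. The norm formula for Hermite polynomials gives $\|\gamma_1^{(K)}\|_{\gamma_1}=(\sqrt2/\sigma)^K\sqrt{K!}$. Since $v$ is a probability density on $[-a,a]$, we also have $\|\gamma_1*v\|_{\gamma_1}\le e^{a^2/\sigma^2}$. By Lemma 8(a),
$$\|\gamma*\eta\|_\gamma\le K^{-2}t^K\,\|\gamma_1^{(K)}\|_{\gamma_1}\|\gamma_1*v\|_{\gamma_1}\le CK^{-2}K^{-K/2}=o(n^{-1/2}).$$
Let $\Pi_0$ and $\Pi_1$ be the two laws of one observation. By Lemma 8(a) and (b),
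$$\|\Pi_1-\Pi_0\|_{\Pi_0}\le\sum_{j\ge1}\frac1{j!}\,\|\gamma*\eta\|_\gamma\,\|\rho_1*\eta^{*(j-1)}\|_{\rho_1}\le2\|\gamma*\eta\|_\gamma .$$
So $n\chi^2(\Pi_1,\Pi_0)\to0$.

*The targets are separated.* The function $\mathcal F\eta$ is real and bounded by $1$, so $|e^{\mathcal F\eta}-1|\ge|\mathcal F\eta|/2$. Le Cam's two-point bound gives
$$\mathcal R_n^{\sigma,V}\ge c\int\phi_0^2\,|\mathcal F\eta|^2 .$$

If $\alpha>1$, integrate over $[K^{1/\alpha},K^{1/\alpha}+1]$, where $\sin tu\ge tu/2$ for large $n$. This gives
$$\mathcal R_n^{\sigma,V}\ge C^{-K}K^{-2K(1-1/\alpha)}=n^{-2(\alpha-1)/\alpha+O(1/\log L)}.$$

If $\alpha\le1$, integrate over $|u-\pi/(2t)|\le1$. There $|\sin tu|^{K+1}\ge(\cos t)^{K+1}\to1$, so $|\mathcal F\eta|\ge cK^{-2}$. This gives $\mathcal R_n^{\sigma,V}\ge cK^{-4}e^{-CK^\alpha}$.

Both bounds match those of Section 5.1. ∎
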